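\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Exact recovery of images from finitely many Radon projections by SVD based certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that a planar piecewise constant image with smooth disjoint edges is recovered exactly, by total variation minimization, from finitely many random Radon projections. If two edges cross transversally, then almost surely no finite number of projections suffices. The dual certificate is built from a smooth truncation of the Radon SVD and a correction along the edges. Stability under noise, deterministic sets of directions and error bounds for arbitrary directions are also obtained.
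\end{abstract}

\section{Introduction}

In sparse-view tomography an image has to be computed from its Radon projections in a small number of directions. Finitely many projections always leave an infinite dimensional space of images invisible. Nevertheless, Cand\`es, Romberg and Tao \cite{CRT} opened their paper on compressed sensing with an experiment in which total variation minimization returned a discretized Shepp--Logan phantom exactly, from Fourier samples on 22 radial lines. These samples are the discrete counterpart of 22 projections. We ask whether such exactness persists without a pixel grid. Is a piecewise constant function with smooth edges the only function of least total variation having its projections in finitely many directions?

To our knowledge this question has remained open; the gap between theory and tomographic practice is discussed in \cite{JS}. The theorems of \cite{CRT}, and the later ones for total variation \cite{NW,Poon}, concern discrete signals and a number of measurements that grows with the resolution. Alberti, Felisi, Santacesaria and Trapasso \cite{AFST} treat the true Radon transform, with a number of angles proportional, up to logarithms, to the wavelet sparsity of the image. For a curved edge this sparsity is infinite. Exact recovery in the continuum is known for point masses observed on radial Fourier lines \cite{DDP}, and for images with horizontal and vertical edges observed at low frequencies \cite{HW}. Those objects have finitely many parameters. For general edges, the support recovery results of \cite{CDPP,DDPe} assume that a dual certificate exists. The difficulty is to construct one, because it must reproduce the curvature of the edges at every point.

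Our starting point is the idea behind the needlet estimator of Kerkyacharian, Kyriazis, Le Pennec, Petrushev and Picard \cite{KKLPP}. A smooth truncation of the Singular Value Decomposition (SVD) of the Radon transform remains adapted to the operator, while its kernel is sharply localized \cite{PX}. We apply this truncation to an ideal certificate instead of the data. The result is a backprojection from finitely many directions which is uniformly close to the ideal one. We then remove the remaining error on the edges exactly. The localization of the same kernel turns certificates into error bounds.

We consider sums of indicators of smooth domains whose boundaries are in general position, and obtain a complete answer for random directions: \emph{almost surely, finitely many projections give exact recovery if and only if no two edges cross}. If the edges are disjoint and contain no arc of a conic, every sufficiently dense set of directions works. For an ellipse this last statement is false. Finally, any $N$ distinct directions give an $L^1$ error $O(N^{-s})$, for every $s$ when the edges are disjoint and for every $s<3/2$ when they cross.

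Several ideas are borrowed. The use of certificates, or source conditions, is standard \cite{BO,CDPP}. The involutions of a convex curve defined by parallel chords appear in the work of Gardner and McMullen on X-rays of convex bodies \cite{GM}, and in that of Jaming and Kellay on uniqueness for measures carried by curves \cite{JK}. We need a quantitative uniqueness theorem for an arbitrary system of disjoint curves. We prove it by working from the outside inwards, as in support theorems for the Radon transform \cite{Hel}, and by using an inequality of Lasota--Yorke type \cite{LY}.

Section 2 describes the model. Section 3 constructs the ingredients of the certificate, and Section 4 proves exact recovery. Section 5 deals with crossings, ellipses and arbitrary directions. Two proofs from Section 3 are deferred to the appendix, Section 6.

\section{Radon transform and total variation model}

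\subsection{Radon transform}

Let $B$ be the closed unit disc of $\R^2$, and let $x^\perp$ be the rotation of $x$ by $\pi/2$. A \emph{direction} is a unit vector $\theta$, identified with $-\theta$. The projection of $u\in L^1(\R^2)$ in direction $\theta$ is
\[
R_\theta u(s)=\int_\R u(s\theta+t\theta^\perp)\,dt,
\qquad\text{so that}\qquad
\int r\,R_\theta u\,ds=\int r(x\cdot\theta)u(x)\,dx .
\]
Let $U$ be a finite set of directions. A line is \emph{measured} if it is orthogonal to some $\theta\in U$. A \emph{ridge sum} over $U$ is a function $\sum_{\theta\in U}r_\theta(x\cdot\theta)$. For a finite signed measure $\mu$ on $B$ put
\[
|\mu|_U=\sup\Big\{\Big|\int r(x\cdot\theta)\,d\mu(x)\Big|:\ \theta\in U,\ r\in C^\infty(\R),\ \|r\|_{C^4}\le1\Big\}.
\]
We identify a function $u$ with the measure $u\,dx$. Then $|u|_U\le\|u\|_1$, and $|u|_U=0$ exactly when $R_\theta u=0$ for all $\theta\in U$.

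\subsection{Reconstruction from finitely many projections}

Let $BV_0$ be the space of functions of bounded variation on $\R^2$ which vanish outside $B$, and write $\TV(u)=|Du|(\R^2)$. On this space $\|u\|_1\le C\TV(u)$. We refer to \cite{AFP} for standard facts about $BV$. Given $f\in BV_0$, the reconstruction problem is
\begin{equation}\label{P}
\text{minimize }\TV(u)\quad\text{over }u\in BV_0\text{ with }R_\theta u=R_\theta f\text{ for all }\theta\in U.
\end{equation}
A minimizer exists by compactness.

\begin{definition}
A \emph{phantom} is a function $f=\sum_{i=1}^q\lambda_i\one_{E_i}$, where $\lambda_i\ne0$ and $E_i$ is the region bounded by a smoothly embedded closed curve $\Gamma_i$ in the interior of $B$. The curves are of class $C^\infty$ and meet only transversally, and no point lies on three of them. A point lying on two of them is a \emph{crossing}.
\end{definition}

We write $\Gamma=\bigcup_i\Gamma_i$ and denote by $Z$ the finite set of crossings. Let $t_i$ be the signed distance to $\Gamma_i$, positive on the side where $\lambda_i\one_{E_i}$ is larger, and let $\nu_i=\nabla t_i$ on $\Gamma_i$. Then $Df=\sum_i|\lambda_i|\,\nu_i\,ds|_{\Gamma_i}$. Constants denoted by $C$ may depend on $f$.

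\subsection{Polynomials and the Singular Value Decomposition}\label{sec:poly}

We use the SVD on the larger disc $2B$, which keeps its boundary effects away from the images. Let $\mathcal V_k$ be the space of polynomials of degree $k$ orthogonal in $L^2(2B)$ to those of lower degree, and let $L_k(x,y)$ be the kernel of the orthogonal projector onto it. The $\mathcal V_k$ are the singular subspaces of the Radon transform; see \cite{KKLPP}.

Each of them is seen by finitely many projections \cite{LS}. Indeed, for $k+1$ distinct directions the functions $(x\cdot\theta)^k$ form a basis of the homogeneous polynomials of degree $k$, by the Vandermonde determinant. So if $\#U\ge n$, every polynomial $P$ of degree less than $n$ is a ridge sum over $U$ with polynomial profiles, and
\begin{equation}\label{moments}
\Big|\int P\,d\mu\Big|\le C_{n,U}\,\|P\|_{L^\infty(B)}\,|\mu|_U .
\end{equation}
For fixed $n$, the constant stays bounded as long as $U$ contains directions close to $n$ fixed distinct ones.

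\section{Certificates built upon the SVD}

\subsection{The general idea}

Let $z$ be a $C^1$ vector field on $B$ with $|z|\le1-W$, where $W\ge0$ is a Borel function. For $u\in BV_0$ we have $\int W\,d|Du|\le\TV(u)-\int z\cdot dDu$. Integrating by parts,
\begin{equation}\label{dual}
\int W\,d|Du|\le \TV(u)-\int z\cdot dDf+\int (u-f)\dv z\,dx .
\end{equation}
Suppose that $z=\nu_i$ on each $\Gamma_i$, that $W>0$ off $\Gamma$, and that $\dv z$ is a ridge sum over $U$. For a minimizer $u$ of \eqref{P} the right side is then nonpositive, so $Du$ is carried by $\Gamma$. We call such a field a \emph{certificate}.

The first two requirements are easy to meet. Smoothing the SVD will meet the third up to a small error. Since $|z|$ attains its bound on $\Gamma$, this error can be absorbed only after it has been made to vanish there.

\subsection{Localized kernels}

\subsubsection{Smoothing}

Following \cite{KKLPP}, fix $a\in C^\infty[0,\infty)$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. From now on $n$ is a power of two. Put
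\[
A_n(x,y)=\sum_k a(k/n)L_k(x,y),\qquad A_ng(x)=\int_{2B}A_n(x,y)g(y)\,dy .
\]
The kernel has degree less than $n$ in each variable, and $A_n$ fixes polynomials of degree at most $n/2$.

The localization theorem of Petrushev and Xu \cite{PX}, recalled in \cite[\S3.2.2]{KKLPP}, implies after rescaling that, for every $M$,
\[
|A_n(x,y)|\le \frac{C_M\,n^2}{(1+n|x-y|)^M\sqrt{W_n(x)W_n(y)}},\qquad
W_n(x)=\frac1n+\sqrt{1-|x|^2/4}.
\]
For $x\in B$ the weights are bounded below, unless $|y|>3/2$. In that case $|x-y|>1/2$, and the extra factor $\sqrt n$ is absorbed by increasing $M$. Hence
\begin{equation}\label{loc}
|A_n(x,y)|\le C_M\,n^2(1+n|x-y|)^{-M},\qquad x\in B,\ y\in 2B .
\end{equation}

\subsubsection{Approximation}

\begin{lemma}\label{lem:approx}
{\rm(i)} If $\varphi\in C^\infty(2B)$, then
$\|\varphi-A_n\varphi\|_{L^\infty(B)}\le C_kn^{-k}\|\varphi\|_{C^k}$
for all $k$, and $A_n\varphi\to\varphi$ in $C^K(B)$ for all $K$.

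{\rm(ii)} Let $g\in BV_0$, let $S\subset B$ be a Borel set, and let $S^h$ be its open $h$-neighbourhood. Then for all $M\ge2$
\[
\int_S|g-A_ng|\,dx\le Cn^{-1}|Dg|(S^h)+C_M(nh)^{-M}\|g\|_1 .
\]
\end{lemma}

\begin{proof}
(i) Subtract the Taylor polynomial of degree $k-1$ of $\varphi$ at $x$ and use \eqref{loc}. This gives the first claim. By Markov's inequality on $B$, we get $\|A_{2n}\varphi-A_n\varphi\|_{C^K(B)}=O(n^{2K-k})$. This is summable over dyadic $n$ when $k>2K$.

(ii) Since $A_n1=1$, the left side is at most
\[
C_M\int_{\R^2}n^2(1+n|w|)^{-M-2}\int_S|g(x)-g(x+w)|\,dx\,dw .
\]
The inner integral is at most $|w|\,|Dg|(S^h)$ if $|w|<h$, and it never exceeds $2\|g\|_1$. On the region $|w|<h$ we use \eqref{loc} with the fixed exponent $4$.
\end{proof}

\subsubsection{Localization of the error}\label{sec:cal}

Fix $h_0>0$ and $L\ge1$ with the following properties. The closed $4h_0$-neighbourhood of each $\Gamma_i$ is a tubular neighbourhood interior to $B$. For $h\le h_0$, a point within $4h$ of two different curves is within $Lh$ of $Z$. Such a choice is possible by transversality. For $h\le h_0$ define
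\[
\omega_h(x)=
\begin{cases}
1&\text{if }\dist(x,Z)<(L+5)h,\\
\min\{1,\dist(x,\Gamma)/h\}&\text{otherwise.}
\end{cases}
\]

Take $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$ and $0\le\beta(t)\le1-t^2$ on $(-1,1)$. Take a smooth $\chi_h$ with values in $[0,1]$ and $\|\chi_h\|_{C^k}\le C_kh^{-k}$, vanishing within $(L+5)h$ of $Z$ and equal to $1$ beyond distance $(L+6)h$. Set
\[
z_h=\chi_h\sum_i\beta(t_i/h)\nabla t_i .
\]
Where $\chi_h\ne0$, at most one term is nonzero. Therefore
\begin{equation}\label{zh}
|z_h|\le1-\omega_h^2,\qquad
\int z_h\cdot dDf\ge\TV(f)-Ch\,\#Z,\qquad
\|z_h\|_{C^k}\le C_kh^{-k}.
\end{equation}
If $Z$ is empty, then $z_h=\nu_i$ on $\Gamma_i$.

\begin{proposition}\label{prop:error}
Let $u\in BV_0$, $g=u-f$ and $1/n\le h\le h_0$. Then for all $M\ge2$
\[
\|g\|_1\le C\Big(h\int\omega_h\,d|Du|+h^2\,\#Z+\|A_ng\|_{L^1(B)}\Big)+C_M(nh)^{-M}\|g\|_1 .
\]
\end{proposition}

\begin{proof}
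Let $S$ be the set of $x\in B$ with $\dist(x,\Gamma)\ge2h$ or $\dist(x,Z)\le(L+4)h$. On $S^h$ we have $\omega_h=1$, and $|Df|(S^h)\le Ch\,\#Z$. Lemma \ref{lem:approx}(ii) thus gives the stated bound for $\int_S|g|$.

Up to a null set, $B\setminus S$ is covered by the open normal segments of length $3h$ which start on some $\Gamma_i$ and meet $B\setminus S$. Such a segment stays farther than $Lh$ from $Z$, hence farther than $4h$ from the other curves. Parametrize it by $t=\dist(x,\Gamma)\in(0,3h)$. Along it $f$ is constant and $\omega_h\ge t/(3h)$, and its part $t\ge2h$ lies in $S$.

A function $G$ of bounded variation on $(0,3h)$ satisfies
\[
\int_0^{3h}|G|\,dt\le3\int_{2h}^{3h}|G|\,dt+\int_{(0,3h)}t\,d|G'| .
\]
This follows by integrating $|G(t)|\le|G(t')|+|G'|((t,3h))$ over $t<2h<t'$. We apply it to $g$ on each segment and integrate in normal coordinates, using the slicing of $BV$ functions \cite[\S3.11]{AFP}. We obtain
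\[
\int_{B\setminus S}|g|\le C\int_S|g|+Ch\int\omega_h\,d|Du|.\qedhere
\]
\end{proof}

\subsection{Correction along the edges}

In this subsection $f$ has no crossing, so that $\Gamma$ is a compact smooth one-dimensional manifold.

\subsubsection{Chords and generic directions}\label{sec:chords}

Let $J$ be an open arc of $\Gamma$ which, in some Cartesian coordinates, is the graph of a function $\phi$ with $\phi''>0$. We identify its points with their abscissas. The slope of the chord joining $x$ and $y$ is
\[
m(x,y)=\int_0^1\phi'\big(x+s(y-x)\big)\,ds .
\]
It is smooth and symmetric, and $m_x,m_y>0$. For a given slope $m$, the equation $m(x,y)=m$ defines a smooth involution $y=\sigma_m(x)$ wherever it is solvable in $J$. We have
\[
\sigma_m'(x)=-c(x,y),\qquad c(x,y):=\frac{m_x(x,y)}{m_y(x,y)},\qquad c(x,y)c(y,x)=1 .
\]
We call $J$ \emph{isometric} if
\begin{equation}\label{iso}
c(x_0,x_1)\,c(x_1,x_2)\,c(x_2,x_0)=1\qquad\text{for all }x_0,x_1,x_2\in J .
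\end{equation}

\begin{lemma}\label{lem:conic}
An isometric arc lies on a nondegenerate conic. It carries a smooth coordinate $t$ such that the chord joining $t$ and $t'$ is orthogonal to $\theta$ if and only if $t+t'=\tau(\theta)$. Here $\tau$ is a diffeomorphism from an open interval of directions onto the range of $t+t'$.
\end{lemma}

The proof is in the appendix. Fix a countable family of isometric arcs, each with its $t$ and $\tau$, whose union contains all the isometric arcs of $\Gamma$.

\begin{definition}
A sequence $(\vartheta_j)$ of distinct directions is \emph{generic} if it is dense and has the following property. For every arc of the family and every three distinct terms $\vartheta,\vartheta',\vartheta''$ in the domain of its $\tau$, the number
\[
\gamma=\frac{\tau(\vartheta'')-\tau(\vartheta)}{\tau(\vartheta')-\tau(\vartheta)}
\qquad\text{satisfies}\qquad
\inf_{l\ge1}l^2\dist(l\gamma,\mathbb Z)>0 .
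\]
A sequence $(U_N)$ of finite sets of directions is \emph{admissible} in either of two cases:
\begin{enumerate}
\item[\rm(a)] $U_N=\{\vartheta_1,\dots,\vartheta_N\}$ for a generic sequence;
\item[\rm(b)] $\Gamma$ contains no arc of a nondegenerate conic, and every direction is the limit of a sequence $\theta_N\in U_N$.
\end{enumerate}
\end{definition}

Almost every real $\gamma$ satisfies the above inequality. By Fubini's theorem, independent uniformly distributed directions therefore form a generic sequence with probability one.

\subsubsection{Interpolation by ridge sums}

For a finite signed measure $v$ on $\Gamma$, let $\|v\|_{-k}$ be the supremum of $|\int g\,dv|$ over $g\in C^\infty(\Gamma)$ with $\|g\|_{C^k}\le1$. The next theorem is the main technical step.

\begin{theorem}\label{thm:edge}
Let $(U_N)$ be admissible. There are $K\ge4$, $C$ and $N_0$ such that for all $N\ge N_0$, all finite signed measures $v$ on $\Gamma$ and all $b\in\R^q$,
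\begin{equation}\label{edge}
\|v\|_{-K}+|b|\le C\,\Big|v+\sum_ib_i\one_{E_i}\Big|_{U_N}.
\end{equation}
\end{theorem}

We prove it in the appendix. Combined with the operators $A_n$, it yields the ridge sums we need.

\begin{proposition}\label{prop:interp}
Let $(U_N)$ be admissible, $\eta_0\in C^\infty(2B)$ and $\delta>0$. For all large $N$ there is a ridge sum $\eta\in C^3(B)$ over $U_N$ such that
\[
\eta=\eta_0\ \text{on }\Gamma,\qquad
\int_{E_i}\eta=\int_{E_i}\eta_0\ \text{for all }i,\qquad
\|\eta-\eta_0\|_{C^3(B)}\le\delta .
\]
Moreover, $|\int g\eta|\le C_N|g|_{U_N}$ for all $g\in L^1(B)$.
\end{proposition}

\begin{proof}
Put $e_n=\eta_0-A_n\eta_0$ and $\delta_n=\|e_n\|_{C^K(B)}$. By Lemma \ref{lem:approx}, $\delta_n\to0$. For $\varphi\in C(B)$ let
\[
T\varphi=\Big(\varphi|_\Gamma,\ \Big(\int_{E_i}\varphi\Big)_i\Big)\in C(\Gamma)\times\R^q .
\]
The dual of this space consists of the pairs $(v,b)$. Writing $\mu=v+\sum b_i\one_{E_i}$, we get from \eqref{edge}
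\[
|\langle Te_n,(v,b)\rangle|\le C_1\delta_n|\mu|_{U_N},
\]
with $C_1$ independent of $n$ and of $N\ge N_0$.

The right side is the support function of $T\mathcal K$, where $\mathcal K$ is the convex set of smooth ridge sums over $U_N$ with $\sum_\theta\|r_\theta\|_{C^4}\le C_1\delta_n$. By the Hahn--Banach theorem, $Te_n$ is in the closure of $T\mathcal K$. By the Arzel\`a--Ascoli theorem, $Te_n=T\rho$ for a ridge sum $\rho$ which is a limit in $C^3(B)$ of elements of $\mathcal K$. In particular, $\|\rho\|_{C^3(B)}\le C\delta_n$ and $|\int g\rho|\le C_1\delta_n|g|_{U_N}$.

Set $\eta=A_n\eta_0+\rho$. Then $T\eta=T\eta_0$ and $\|\eta-\eta_0\|_{C^3(B)}\le C\delta_n$. Fix $n$ so that this is at most $\delta$. Once $\#U_N\ge n$, the polynomial $A_n\eta_0$ is a ridge sum over $U_N$, and \eqref{moments} gives the last claim.
\end{proof}

\section{Exact recovery}

\subsection{Phantoms with disjoint edges}

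A set of directions is \emph{$\delta$-dense} if it meets every angular interval of length $\delta$.

\begin{theorem}\label{thm:main}
Let $f$ be a phantom without crossings.
\begin{enumerate}
\item Let $\vartheta_1,\vartheta_2,\dots$ be independent uniformly distributed directions. Almost surely there is a finite $N$ such that $f$ is the unique solution of \eqref{P} for every finite $U\supset\{\vartheta_1,\dots,\vartheta_N\}$.
\item If $\Gamma$ contains no arc of a nondegenerate conic, there is $\delta>0$ such that $f$ is the unique solution of \eqref{P} for every finite $\delta$-dense set $U$.
\end{enumerate}
In both cases there is a constant $C=C(f,U)$ such that
\begin{equation}\label{stab}
\|u-f\|_1\le C\,|u-f|_U^{1/2}\qquad\text{for all }u\in BV_0\text{ with }\TV(u)\le\TV(f).
\end{equation}
\end{theorem}

\noindent\textit{Remarks.}
\begin{itemize}
\item The competitors in \eqref{P} are arbitrary functions in $BV_0$. No sign condition, grey levels or shape model are supplied to the method. Part 2 covers $N$ equally spaced directions for all large $N$.

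\item The proof uses compactness, and it gives no explicit value for $N$ or $\delta$.

\item Suppose we observe $dY_\theta=R_\theta f\,ds+\eps\,dW_\theta$ on $[-1,1]$ for $\theta\in U$, where the $W_\theta$ are Brownian motions. Let $\widehat f$ minimize $\TV(u)$ subject to $|\int r\,dY_\theta-\int rR_\theta u\,ds|\le y\eps$ for all $\theta\in U$ and $\|r\|_{C^4}\le1$. Since $|\int r\,dW_\theta|\le3\sup|W_\theta|$, the image $f$ is feasible with probability at least $1-2\,\#U\,e^{-y^2/36}$. On that event \eqref{stab} gives $\|\widehat f-f\|_1\le C\sqrt{y\eps}$.

\item Let $E$ be a smooth domain whose closure is interior to $B$, and apply Proposition \ref{prop:interp} to a defining function of $E$. We obtain a ridge sum $\eta$ which is positive in $E$ and negative in $B\setminus\overline E$. Thus $E$ is additive in the sense of \cite{FLRS}. If $0\le u\le\one_B$ has the same projections as $\one_E$, then $\int(\one_E-u)\eta=0$ with a nonnegative integrand, so $u=\one_E$. Finitely many generic projections therefore determine $E$ among all measurable subsets of $B$.
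\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}

It is enough to prove \eqref{stab} for $U=U_N$ and all large $N$, for every admissible sequence. Indeed, \eqref{stab} implies uniqueness, and it persists when $U$ is enlarged. This gives part 1. If part 2 or its estimate failed, we could pick $1/N$-dense counterexamples $U_N$, and they would form an admissible sequence.

Write $z_0=z_{h_0}$, $\omega=\omega_{h_0}$ and $\eta_0=\dv z_0$. Let $\eta$ be given by Proposition \ref{prop:interp} for a small $\delta\le1$, and put $e=\eta-\eta_0$. We first construct a field $w$ with
\begin{equation}\label{w}
\dv w=e\ \text{ in }B,\qquad w=0\ \text{ on }\Gamma,\qquad\|w\|_{C^2(B)}\le C\delta .
\end{equation}
The field $w_1(x)=x\int_0^1e(sx)\,s\,ds$ has divergence $e$ and $C^3$ norm at most $C\delta$. Its flux through $\Gamma_i$ is zero, because $\int_{E_i}e=0$. Let $\gamma_i$ be an arclength parametrization of $\Gamma_i$. In the normal coordinates $x=\gamma_i(s)+t\nu_i(s)$ define
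\[
\psi=\zeta(t)\Big(\int_0^sw_1^\perp(\gamma_i(s'))\cdot\gamma_i'(s')\,ds'
+t\,w_1^\perp(\gamma_i(s))\cdot\nu_i(s)\Big),
\]
where $\zeta\in C_c^\infty(-h_0,h_0)$ equals $1$ near $0$. Put $\psi=0$ elsewhere. Since the fluxes vanish, $\psi$ is single valued. Also $\|\psi\|_{C^3}\le C\delta$, and $\nabla\psi=w_1^\perp$ on $\Gamma$. Hence $w=w_1+(\nabla\psi)^\perp$ satisfies \eqref{w}.

The function $z_0\cdot w$ vanishes on $\Gamma$, and so does its normal derivative. Indeed, $w$ and its tangential derivative vanish on $\Gamma_i$, so that there
\[
\partial_{\nu_i}(z_0\cdot w)=\nu_i\cdot\partial_{\nu_i}w=\dv w=e=0 .
\]
By Taylor's formula, $|z_0\cdot w|\le C\delta\omega^2$ and $|w|\le C\delta\omega$ on $B$. The field $z=z_0+w$ therefore satisfies
\[
|z|^2\le(1-\omega^2)^2+C\delta\omega^2\le1-\omega^2/2,
\]
provided $\delta$ was chosen small enough in terms of $f$. Thus $|z|\le1-\omega^2/4$. Moreover $z=\nu_i$ on $\Gamma_i$ and $\dv z=\eta$, so $z$ is a certificate.

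Now let $\TV(u)\le\TV(f)$ and $g=u-f$. By \eqref{dual} and Proposition \ref{prop:interp},
\[
\int\omega^2\,d|Du|\le4\int g\eta\le C_N|g|_{U_N}.
\]
By the Cauchy--Schwarz inequality, $\int\omega\,d|Du|\le C_N|g|_{U_N}^{1/2}$.

Finally we apply Proposition \ref{prop:error} with $h=h_0$, fixing $n$ so large that its last term is at most $\|g\|_1/2$. When $\#U_N\ge n$, inequality \eqref{moments} gives $\|A_ng\|_{L^1(B)}\le C_N|g|_{U_N}$. Hence
\[
\|g\|_1\le C_N\big(|g|_{U_N}^{1/2}+|g|_{U_N}\big).
\]
Since $|g|_{U_N}\le\|g\|_1\le C\TV(f)$, this proves \eqref{stab}. \qed

\section{Application to phantoms of Shepp--Logan type}

The Shepp--Logan phantom \cite{SL} is a superposition of ten ellipses. Some of its edges cross: one of its small discs is centred on the boundary of a larger ellipse. It therefore has both of the features singled out in Theorem \ref{thm:main}. We show that each is a real obstruction, and then bound the error that can remain.

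\subsection{Obstructions to exact recovery}

\begin{theorem}\label{thm:neg}
\begin{enumerate}
\item Let $f$ be a phantom and $U$ a finite set of directions. If at some crossing neither of the two tangent lines is measured, then $f$ is not a solution of \eqref{P}.
\item Let $E$ be an ellipse centred at the origin, with semi-axes $0<b<a<1/2$. For every $\delta>0$ there is a finite $\delta$-dense set $U$ for which $f=\one_E$ is not a solution of \eqref{P}.
\end{enumerate}
\end{theorem}

\noindent\textit{Remark.} Random directions almost surely miss the two tangents at a given crossing. Theorems \ref{thm:main} and \ref{thm:neg} thus give the equivalence announced in the introduction. There is no conflict with \cite{CRT}, since the competitor constructed below may involve scales much smaller than a pixel.

\medskip
We write $\Var$ for the total variation of a function on $\R$.

\begin{lemma}\label{lem:lift}
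Let $U$ be finite, and let $D$ be a disc whose concentric double lies in $B$. For every $g\in BV_0$ supported in $D$ there is $\widetilde g\in BV_0$ with
\[
R_\theta\widetilde g=R_\theta g\quad(\theta\in U),\qquad
\TV(\widetilde g)\le C_{U,D}\sum_{\theta\in U}\Var(R_\theta g).
\]
\end{lemma}

\begin{proof}
Take the centre of $D$ as origin. Let $\rho$ be its radius, $N=\#U$, and $V=\sum_\theta\Var(R_\theta g)$. By \S\ref{sec:poly}, the moments of $g$ of degree less than $N$ are $O(V)$. Choose $g_0\in C_c^\infty(D)$ with the same moments and $\|g_0\|_{C^1}\le CV$.

The function $R_\theta(g-g_0)$ is supported in $[-\rho,\rho]$, has variation $O(V)$, and has vanishing moments of degree less than $N$. It therefore has a primitive $Q_\theta$ of order $N-1$ supported in $[-\rho,\rho]$. With $\zeta\in C_c^\infty(-\rho,\rho)$ of integral one, put
\[
g_\theta=\Big(\prod_{\theta'\in U\setminus\{\theta\}}
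\frac{\theta'^\perp\cdot\nabla}{\theta'^\perp\cdot\theta}\Big)
\big[Q_\theta(x\cdot\theta)\,\zeta(x\cdot\theta^\perp)\big].
\]
This function is supported in $2D$, and $\TV(g_\theta)\le CV$. From $R_{\theta'}(w\cdot\nabla F)=(w\cdot\theta')(R_{\theta'}F)'$ we get $R_\theta g_\theta=R_\theta(g-g_0)$, and $R_{\theta'}g_\theta=0$ for the other $\theta'\in U$. Take $\widetilde g=g_0+\sum_\theta g_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}, part 1]
Take the crossing as origin, and say that it lies on $\Gamma_1$ and $\Gamma_2$. Near it,
\[
f=\text{const}+|\lambda_1|\one_{\{t_1>0\}}+|\lambda_2|\one_{\{t_2>0\}} .
\]
Let $\Phi$ be the local inverse of $(t_1,t_2)$. Choose a triangle $T$ with one vertex at $0$ and one on each positive coordinate axis, so that no side of $P=D\Phi(0)T$ lies on a measured line. Two sides have this property by hypothesis, and the slope of the third is at our disposal. For small $r$ put
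\[
g_r=\one_{\Phi(-rT)}-\one_{\Phi(rT)},\qquad\lambda=\min(|\lambda_1|,|\lambda_2|).
\]
Adding $\lambda g_r$ to $f$ lowers the jump by $\lambda$ on two sides of each curved triangle, and creates a jump $\lambda$ on the third side. By the strict triangle inequality, there are $c_0,r_0>0$ with
\[
\TV(f+\lambda g_r)\le\TV(f)-c_0\lambda r,\qquad 0<r\le r_0 .
\]
For $0<\rho<r_0$, let $G=\int_\rho^{r_0}g_r\,r^{-2}dr$ and $\eps=\lambda/\int_\rho^{r_0}r^{-2}dr$. By convexity,
\begin{equation}\label{gain}
\TV(f+\eps G)\le\TV(f)-c_0\eps\log(r_0/\rho).
\end{equation}

We claim that $\Var(R_\theta G)$ is bounded independently of $\rho$, for each $\theta\in U$. The function $\psi=R_\theta(\one_{-P}-\one_P)$ is odd, compactly supported and Lipschitz. Furthermore, if $r_0$ is small enough,
\begin{equation}\label{curved}
\Var\big(R_\theta g_r-r\psi(\cdot/r)\big)\le Cr^2 .
\end{equation}
To see this, note that $r^{-1}\Phi(r\,\cdot)=D\Phi(0)+O(r)$ in $C^1$ on $\pm T$. Each side of $r^{-1}\Phi(\pm rT)$ is thus a graph over an interval of the variable $s=x\cdot\theta$. Its endpoints and its slope differ by $O(r)$ from those of the corresponding side of $\pm P$. The derivative of the chord length is a signed sum of these slopes, so it changes by $O(r)$ in $L^1$. Scaling back gives \eqref{curved}.

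The errors \eqref{curved} contribute at most $Cr_0$ to $\Var(R_\theta G)$. For the main term,
\[
\frac d{ds}\int_\rho^{r_0}\psi(s/r)\,\frac{dr}r=\frac{\psi(s/\rho)-\psi(s/r_0)}s .
\]
The $L^1$ norm of the right side is at most $2\int|\psi(s)/s|\,ds$, which is finite because $\psi(0)=0$. This proves the claim.

With $r_0$ small, Lemma \ref{lem:lift} applies to $G$ in a fixed disc. The function $u=f+\eps(G-\widetilde G)$ has the same projections as $f$, and by \eqref{gain}
\[
\TV(u)\le\TV(f)-\eps\big(c_0\log(r_0/\rho)-C\big).
\]
This is less than $\TV(f)$ for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}, part 2]
We may assume that $E$ is the image of the unit disc under $H=\operatorname{diag}(a,b)$. Write $e(\varphi)=(\cos\varphi,\sin\varphi)$. The curvature $\kappa(\varphi)$ at $He(\varphi)$ is a positive multiple of
\[
\Big|1-\frac{a-b}{a+b}\,e^{2i\varphi}\Big|^{-3}.
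\]
All its Fourier coefficients of even order are positive, because $(1-z)^{-3/2}$ has positive Taylor coefficients. Hence $\kappa_N(\varphi)=\sum_{l=0}^{N-1}\kappa(\varphi+2\pi l/N)$ is not constant.

Pick $\varphi_0$ with $\kappa_N'(\varphi_0)\ne0$, and put $\varphi_j=\varphi_0+\pi j/N$. Let $U$ consist of the directions of the vectors $H^{-1}e(\varphi_j)$. This set is $\delta$-dense for large $N$.

Let $w$ be a smooth function which is odd about every $\varphi_j$ and vanishes near every $\varphi_j$. Then
\[
\int_0^{2\pi}\kappa w\,d\varphi
=\int_0^{\pi/N}w(\varphi_0+s)\big[\kappa_N(\varphi_0+s)-\kappa_N(\varphi_0-s)\big]\,ds ,
\]
and we choose $w$ so that this is negative. Put
\[
F_\eps=\{re(\varphi):0\le r<1+\eps w(\varphi)\},\qquad E_\eps=HF_\eps .
\]
The first variation of the perimeter of $E_\eps$ is $ab\int\kappa w\,d\varphi<0$.

Consider the length of the chord $F_\eps\cap\{y\cdot e(\varphi_j)=s\}$ for small $\eps$. It does not depend on $\eps$ for $s$ near $\pm1$, and elsewhere it is smooth in $(s,\eps)$. It is even in $\eps$, since reflection in the axis $\R e(\varphi_j)$ exchanges $F_\eps$ and $F_{-\eps}$. Consequently $g=\one_{E_\eps}-\one_E$ satisfies $\Var(R_\theta g)=O(\eps^2)$ for $\theta\in U$.

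By Lemma \ref{lem:lift}, the function $u=\one_{E_\eps}-\widetilde g$ has the same projections as $f$, and $\TV(u)\le\TV(f)-c_0\eps+C\eps^2$ for some $c_0>0$. We conclude by taking $\eps>0$ small.
\end{proof}

\subsection{Error bounds for arbitrary directions}

For a general $f\in BV_0$, Lemma \ref{lem:approx}(ii) gives an error $O(1/N)$ from $N$ projections. For phantoms, the localization of $A_n$ gives more.

\begin{theorem}\label{thm:rates}
Let $f$ be a phantom, let $U$ be any set of $N$ distinct directions, and let $u$ solve \eqref{P}. Then $\|u-f\|_1\le C_{f,s}N^{-s}$ for every $s<3/2$. If $f$ has no crossing, this holds for every $s>0$.
\end{theorem}

\begin{proof}
Put $g=u-f$. Since $\|g\|_1\le C$, we may assume that $N$ is large. Let $n$ be the largest power of two not exceeding $N$, and let $h=n^{-1+\eps}$ with $0<\eps<1$ fixed. By \eqref{moments}, $g$ is orthogonal to all polynomials of degree less than $n$. Thus $A_ng=0$. By Lemma \ref{lem:approx}(i) and \eqref{zh},
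\[
\Big|\int g\dv z_h\Big|=\Big|\int g\,(\dv z_h-A_n\dv z_h)\Big|\le C_k\,n^{-k}h^{-k-1}.
\]
Given $s$, this is $O(n^{-2s})$ for large $k$. Now \eqref{dual} and \eqref{zh} give $\int\omega_h^2\,d|Du|\le C(h\,\#Z+n^{-2s})$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:error} with $M$ large,
\[
\|g\|_1\le C\big(h^{3/2}\,\#Z+n^{-s}\big).
\]
Both statements follow, since $\eps$ may be taken arbitrarily small.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:conic}}

Fix $x_0\in J$ and put $\alpha(x)=c(x,x_0)>0$. By \eqref{iso}, $m_x/m_y=\alpha(x)/\alpha(y)$. In the coordinate $t=\int\alpha\,dx$, the two partial derivatives of $m$ are equal and positive. Hence $m$ is a function of $t+t'$ with positive derivative. Inverting this function defines $\tau$.

Next put $w=\phi''$, and
\[
P=\frac{w'}{3w},\qquad
Q=\frac{w''}{6w}=\frac{P'+3P^2}2,\qquad
S=\frac{w'''}{30w}=\frac{P''+9PP'+9P^3}{10}.
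\]
Taylor's formula gives, with these functions evaluated at $x$,
\[
m_y(x-h,x+h)=\frac w2\big(1+Ph+Qh^2+Sh^3\big)+O(h^4).
\]
The same holds for $m_x(x-h,x+h)$ with $-h$ in place of $h$ on the right. We compare the expansions of the two sides of
\[
\log(m_y/m_x)=\log\alpha(x+h)-\log\alpha(x-h).
\]
The terms in $h$ give $(\log\alpha)'=P$. The terms in $h^3$ then give $P''/6=S-PQ+P^3/3$, that is, $P''-6PP'+4P^3=0$. Consequently
\[
(w^{-2/3})'''=-2w^{-2/3}\,(P''-6PP'+4P^3)=0 .
\]
This is Monge's differential equation of conics. It says that $\phi''$ is the power $-3/2$ of a polynomial of degree at most two, and two integrations show that the graph lies on a conic. The conic is nondegenerate because $\phi''>0$. \qed

\subsection{Proof of Theorem \ref{thm:edge}}

Throughout the proof we abbreviate
\[
\cD=|v|_{U_N}+\|v\|_{-M}.
\]
An open set $I\subset\Gamma$ is \emph{controlled} if there is $k\ge4$ with the following property. For every $M$ there is $C$ such that, for all sufficiently large $N$,
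\[
\Big|\int g\,dv\Big|\le C\|g\|_{C^k}\,\cD
\]
for all $g\in C_c^\infty(I)$ and all finite signed measures $v$ on $\Gamma$. A point is controlled if it has a controlled neighbourhood. By a partition of unity, every compact set of controlled points has a controlled neighbourhood. We shall show that all points are controlled, and then remove the term $\|v\|_{-M}$.

\begin{lemma}\label{lem:trans}
Let a line $\ell$ meet $\Gamma$ transversally at $p$. If all the other points of $\ell\cap\Gamma$ are controlled, so is $p$.
\end{lemma}

\begin{proof}
Let $\theta$ be normal to $\ell$, and choose $\theta_N\in U_N$ tending to $\theta$. Let $J$ be an open arc around $p$ on whose closure $x\cdot\theta$ has nonzero derivative. The compact set $\ell\cap\Gamma\setminus\{p\}$ has a controlled neighbourhood $V$ disjoint from $\overline J$.

If $I$ is a small arc around $p$ and $N$ is large, the lines through $\overline I$ orthogonal to $\theta_N$ meet $\Gamma\setminus J$ within a fixed compact subset of $V$. Any $g\in C_c^\infty(I)$ equals $r(x\cdot\theta_N)$ on $J$, where $r$ is supported in the projection of $I$ and $\|r\|_{C^k}\le C_k\|g\|_{C^k}$. On $\Gamma$, the function $r(x\cdot\theta_N)-g$ belongs to $C_c^\infty(V)$. Its integral against $v$ is bounded using the control of $V$, and that of $r(x\cdot\theta_N)$ is bounded using $|v|_{U_N}$.
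\end{proof}

\begin{lemma}\label{lem:tang}
Let $\Gamma$ have nonzero curvature at $p$, with tangent line $\ell$. If all the other points of $\ell\cap\Gamma$ are controlled, so is $p$.
\end{lemma}

\begin{proof}
Let $J'$ be an open arc around $p$ whose closure is a graph over $\ell$ with $\phi''>0$. The compact set $\ell\cap\Gamma\setminus\{p\}$ has a controlled neighbourhood $V$ disjoint from $\overline{J'}$, with exponent $k_0$ say. Choose a smaller arc $J\ni p$ such that all lines through two points of $\overline J$ meet $\Gamma\setminus J'$ within a fixed compact subset of $V$. We use the notation of \S\ref{sec:chords} on $J$.

Suppose that the lines of slope $m$ are measured for $U_N$. Let $O\subset J$ be a compact interval on which $\sigma_m$ is defined, with $\sigma_m(O)\cap O=\emptyset$. We claim that for $k\ge k_0$ and smooth $g$ supported in $O$,
\begin{equation}\label{chord}
\Big|\int(g+g\circ\sigma_m)\,dv\Big|\le C\|g\|_{C^k}\,\cD ,
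\end{equation}
where $g\circ\sigma_m$ is extended by zero outside $\sigma_m(O)$.

Indeed, the derivative of $\phi(x)-mx$ vanishes only at the fixed point of $\sigma_m$, which is not in $O$. So $g$ is the restriction to $O$ of a ridge function constant on lines of slope $m$, supported on the lines that meet $O$, with $C^k$ norm at most $C\|g\|_{C^k}$. By strict convexity this ridge function equals $g+g\circ\sigma_m$ on $J'$. On $\Gamma\setminus J'$ it is supported in $V$. This proves \eqref{chord}, with a constant that is uniform under small changes of $m$ and $O$.

\smallskip
\emph{Case 1: $J$ is not isometric.} There are three points for which \eqref{iso} fails, and they are necessarily distinct. Reversing their order if necessary, we find $\Lambda>1$ and a small open interval $I\ni x_0$, with $\overline I\subset J\setminus\{x_1\}$, such that
\[
c(x,x_1)\,c(x_1,x_2)\,c(x_2,x_0)>\Lambda\qquad\text{for all }x\in\overline I .
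\]
For $x\in\overline I$, let $F$ be the composition of the three involutions associated with the chords $x\to x_1\to x_2\to x_0$. On a small closed neighbourhood of $x$, the map $F$ has values in $I$ and satisfies $|F'|>\Lambda$, and \eqref{chord} is applicable at each of the three steps once the slopes are measured.

Cover $\overline I$ by the interiors of $Q$ such neighbourhoods, with maps $F_1,\dots,F_Q$. Let $\chi_1,\dots,\chi_Q$ be a subordinate partition of unity on $\overline I$. For large $N$, replace the $3Q$ slopes by measured slopes converging to them. The above properties persist, and the derivatives of each order of the $F_j$ are bounded uniformly in $N$. For $g\in C_c^\infty(I)$ set
\[
\mathcal Lg=-\sum_{j=1}^Q(\chi_jg)\circ F_j^{-1},\qquad [g]=\|g^{(k)}\|_\infty ,
\]
where $k\ge k_0$ is chosen with $Q\Lambda^{-k}\le1/8$. On $C_c^\infty(I)$, the norm $[g]$ is equivalent to the $C^k$ norm. The function $\mathcal Lg$ is supported in a fixed compact subset of $I$. Applying \eqref{chord} three times for each $j$ gives
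\[
\Big|\int(g-\mathcal Lg)\,dv\Big|\le C[g]\,\cD .
\]

By the chain rule, $(\mathcal Lg)^{(k)}=G_1+G_2$, where $G_1$ collects the terms containing $g^{(k)}$. We have $\|G_1\|_\infty\le Q\Lambda^{-k}[g]$ and $\|G_2'\|_\infty\le C[g]$. Let $g^*$ be the convolution of $\mathcal Lg$ with a smooth probability density supported in $(-\rho,\rho)$. For a small $\rho$, independent of $g$ and $N$, we have $g^*\in C_c^\infty(I)$ and
\[
[\mathcal Lg-g^*]\le(1/4+C\rho)[g]\le[g]/2,\qquad\|g^*\|_{C^M}\le C_M[g].
\]
Let $X=\sup\{|\int g\,dv|:g\in C_c^\infty(I),\ [g]\le1\}$, which is finite. The decomposition $g=(g-\mathcal Lg)+(\mathcal Lg-g^*)+g^*$ gives $X\le C\cD+X/2$. Hence $I$ is controlled. If $p\notin I$, we conclude by applying Lemma \ref{lem:trans} to the line through $p$ and $x_0$.

\smallskip
\emph{Case 2: $J$ is isometric.} By Lemma \ref{lem:conic}, the sets $U_N$ must then come from a generic sequence. Take an arc of the countable family containing $p$, with its $t$ and $\tau$. Shifting them by constants, we may assume that $t(p)=0$. Choose $d>0$ so that the coordinate interval $[-10d,10d]$ lies both in that arc and in $J$.

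By density, three terms of the sequence have values $\tau_1<\tau_2<\tau_3$ in $(6d,7d)$. They belong to $U_N$ for large $N$. Their involutions are $t\mapsto\tau_j-t$, and \eqref{chord} applies with $O=[-3d,3d]$. Put $\alpha=\tau_2-\tau_1$ and $\beta=\tau_3-\tau_1$, both in $(0,d)$.

We apply \eqref{chord} to $g$ with $\tau_1$ and to $g(\cdot-\alpha)$ with $\tau_2$. The two reflected terms coincide, so by subtraction
\begin{equation}\label{transl}
\Big|\int\big(g-g(\cdot-\alpha)\big)\,dv\Big|\le C\|g\|_{C^{k_0}}\,\cD,
\qquad g\in C_c^\infty(-2d,2d).
\end{equation}
The same holds with $\beta$ in place of $\alpha$.

Now let $g\in C_c^\infty(-d,d)$ have $\int g\,dt=0$, and let $G$ be its $\alpha$-periodization. By genericity, $|1-e^{-2\pi il\beta/\alpha}|\ge c_0l^{-2}$ for $l\ne0$. Dividing Fourier coefficients, we find a smooth $\alpha$-periodic function $\Psi$ with
\[
\Psi-\Psi(\cdot-\beta)=G,\qquad\|\Psi\|_{C^{k_0}}\le C\|g\|_{C^{k_0+4}} .
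\]
Let $\chi\in C_c^\infty(-\alpha,\alpha)$ have $\alpha$-periodization $1$, and put $\psi=\chi\Psi$. The function $g_1=g-\psi+\psi(\cdot-\beta)$ belongs to $C_c^\infty(-2d,2d)$ and has periodization zero. Therefore $\varphi=\sum_{j\ge0}g_1(\cdot-j\alpha)$ also belongs to $C_c^\infty(-2d,2d)$, with $\|\varphi\|_{C^{k_0}}\le C\|g_1\|_{C^{k_0}}$. We have
\[
g=\big(\varphi-\varphi(\cdot-\alpha)\big)+\big(\psi-\psi(\cdot-\beta)\big),
\]
so \eqref{transl} gives $|\int g\,dv|\le C\|g\|_{C^{k_0+4}}\cD$.

A general $g\in C_c^\infty(-d,d)$ differs from one of integral zero by $(\int g\,dt)\,g_0$, where $g_0$ is a fixed smooth bump. Since $|\int g_0\,dv|\le C_M\|v\|_{-M}$, the interval $(-d,d)$ is controlled.
\end{proof}

We can now show that every point is controlled. Suppose that the compact set $Y$ of uncontrolled points is not empty. Fix $o\notin\Gamma$, and let $p\in Y$ be farthest from $o$. Let $\ell$ be the tangent at $p$ to the circle through $p$ with centre $o$. Then $\ell\cap Y=\{p\}$. There are three possibilities.
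\begin{itemize}
\item The line $\ell$ is transversal to $\Gamma$ at $p$. Then Lemma \ref{lem:trans} applies.
\item It is tangent, and the curvature at $p$ is not zero. Then Lemma \ref{lem:tang} applies.
\item It is tangent, and the curvature at $p$ is zero. Then a punctured neighbourhood of $p$ in $\Gamma$ lies outside the circle. So $Y\setminus\{p\}$ is compact and disjoint from $\ell$. A slight rotation of $\ell$ about $p$ still misses $Y\setminus\{p\}$ and is transversal at $p$, and Lemma \ref{lem:trans} applies.
\end{itemize}
In each case $p$ is controlled, a contradiction. Hence $\Gamma$ is controlled, with some exponent $K$. Taking $M=K+1$, we have for all large $N$
\begin{equation}\label{fred}
\|v\|_{-K}\le C\big(|v|_{U_N}+\|v\|_{-K-1}\big).
\end{equation}

Suppose that \eqref{edge} fails for this $K$. Then there are $N_j\to\infty$ and measures $\mu_j=v_j+\sum_ib_{j,i}\one_{E_i}$ with
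\[
\|v_j\|_{-K}+|b_j|=1,\qquad|\mu_j|_{U_{N_j}}\to0 .
\]
The embedding $C^{K+1}(\Gamma)\subset C^K(\Gamma)$ is compact. So along a subsequence $b_j\to b$, and $v_j$ converges in $\|\cdot\|_{-K-1}$ to a distribution $v$ on $\Gamma$. Since $|v_j|_{U_{N_j}}\le|\mu_j|_{U_{N_j}}+C|b_j|$, inequality \eqref{fred} shows that $(v,b)\ne0$.

On the other hand, \eqref{moments} holds with bounded constants along $(U_{N_j})$ for each fixed degree. The limit $\mu=v+\sum b_i\one_{E_i}$ therefore annihilates every polynomial. In particular it annihilates $A_n\varphi$ for every smooth $\varphi$, so $\mu=0$ by Lemma \ref{lem:approx}(i). Then $\sum b_i\one_{E_i}$ vanishes off $\Gamma$, and its jumps $b_i$ are zero. It follows that $v=0$ as well. This contradiction completes the proof. \qed

\end{document}
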